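\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.02in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\setlist[enumerate]{itemsep=0.3em,topsep=0.3em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rhat}{\widehat{\mathbb R}}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\Haus}{\mathcal H^1}
\newcommand{\HW}{C_{\mathrm{HW}}}
\newcommand{\Sel}{\mathcal S}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

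\title{The Hayman--Wu and Bishop--Jones theorems without univalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a meromorphic function in the unit disk takes each value on a line or circle
at most $n$ times, then the preimage of that line or circle has length at most
$\pi^2n$. If it takes every value at most $n$ times, then it is univalent on the
pieces of a partition of the disk with total perimeter $O(n)$. It follows that
the preimage of every Ahlfors regular curve has length $O(n)$.
\end{abstract}

\section{Introduction}

For a nonconstant meromorphic function $f$ in the unit disk $\D$ and
$a\in\Chat$, let $n_f(a)$ be the number of solutions of $f(z)=a$, counted with
multiplicity. The \emph{valence} of $f$ is $\sup_a n_f(a)$, and $f$ is
\emph{$n$-valent} if its valence is at most $n$. For a Borel set $E\subset\C$, put
\[
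  \HW(E):=\sup\left\{\Haus(\phi^{-1}(E)):\ \phi:\D\to\C
  \text{ holomorphic and univalent}\right\}.
\]
A curve $\Gamma$ is \emph{Ahlfors regular} if, for some $M$, its intersection
with every disk of radius $r$ has length at most $Mr$.

\begin{theorem}\label{thm:line}
Let $f$ be a nonconstant meromorphic function in $\D$, let $L$ be a line or a
circle, and let $E\subset L$ be a Borel set on which $n_f\le n$. Then
\begin{equation}\label{eq:line}
  \Haus(f^{-1}(E))\le\pi^2 n.
\end{equation}
The same bound holds for the length in the larger spherical metric
$2|dz|/(1+|z|^2)$.
\end{theorem}

Nothing is assumed about the values outside $E$, which may be taken infinitely
often. When all values are taken boundedly often, we prove a structure theorem
that reduces multivalent functions to conformal maps.

\begin{theorem}\label{thm:pieces}
Let $f$ be meromorphic and $n$-valent in $\D$. There are countably many
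disjoint Jordan domains $D_j\subset\D$, whose closures cover $\D$ except for the
poles and critical points of $f$, such that $f$ is holomorphic and univalent in
each $D_j$ and
\begin{equation}\label{eq:perimeter}
  \sum_j\Haus(\partial D_j)\le Cn.
\end{equation}
Moreover, the critical points $c_j$ of $f$, counted with multiplicity, satisfy
$\sum_j(1-|c_j|)\le Cn$. The constant $C$ is absolute.
\end{theorem}

\begin{theorem}\label{thm:curves}
If $f$ is meromorphic and $n$-valent in $\D$ and $E\subset\C$ is a Borel set,
then
\begin{equation}\label{eq:transfer}
  \Haus(f^{-1}(E))\le Cn\,\HW(E)
\end{equation}
with an absolute constant $C$. In particular, $\Haus(f^{-1}(\Gamma))\le
C_\Gamma\, n$ for every Ahlfors regular curve $\Gamma$.
\end{theorem}

Since Theorem~\ref{thm:line} restricts only the values on $L$, it also applies
to zero sets of harmonic functions.

\begin{corollary}\label{cor:nodal}
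Let $u\not\equiv0$ be harmonic in $\D$ and continuous in $\overline\D$. Suppose
that $\partial\D$ splits into $2n$ arcs on which $u$ is alternately nonnegative
and nonpositive. Then $\Haus(\{z\in\D:u(z)=0\})\le\pi^2n$.
\end{corollary}

Level sets of bounded holomorphic functions can have infinite length
\cite{PiranianWeitsman,JonesLevel}. For a line or circle $L$, the finiteness of
$\HW(L)$ is the theorem of Hayman and Wu \cite{HaymanWu}. After work of
Fern\'andez, Heinonen and Martio \cite{FHM}, {\O}yma
\cite{OymaHarmonic,OymaConstant} and Rohde \cite{Rohde}, Ivanisvili
\cite{Ivanisvili} showed that $\HW(\R)=\pi^2$. His upper bound is the case of
\eqref{eq:line} in which $f$ is univalent and $E$ is a line. Brown Flinn
\cite{BrownFlinn} and Crane \cite{Crane} had obtained it for special conformal
maps, the latter also for spherical length. Bishop and Jones \cite{BishopJones}
proved that a curve $\Gamma$ satisfies $\HW(\Gamma)<\infty$ if and only if it is
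Ahlfors regular; we use their theorem for the last assertion of
Theorem~\ref{thm:curves}. For rational functions of degree $n$, Eremenko and
Hayman \cite{EremenkoHayman} bounded the spherical length of the preimage of a
circle by $2\pi n$. On compact subsets of $\D$, bounds of order $n$ follow from
classical growth estimates; see \cite{NPS} for the relation between growth and
sign changes. The difficulty lies at the unit circle. We know of no earlier
proof that the lengths in Theorems~\ref{thm:line} and~\ref{thm:curves} are
finite, even for $2$-valent functions.

The argument does not use the univalent case of Theorem~\ref{thm:line}. The
proofs in \cite{OymaHarmonic,Ivanisvili} intersect the image domain with its
mirror image and map each component conformally onto a half-plane. We keep the
reflection, but the intersection becomes the complex curve
\[
  \{(z,w)\in\D^2: f(z)=\overline{f(w)}\},
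\]
over whose topology we have no control. Lemma~\ref{lem:comparison} bounds the
Riesz mass of every bounded superharmonic function on such a curve, whatever
its topology. We apply it to the common mass of the harmonic measures of $z$
and $w$. This function has a crease along the diagonal $z=w$, where its Riesz
measure is $4/\pi$ times hyperbolic arclength. The lemma gives the bound
$4\pi n$, and $\pi^2n=(\pi/4)(4\pi n)$. Duval \cite{Duval} used a
plurisubharmonic function with a similar crease to prove a reverse
isoperimetric inequality for holomorphic curves.

For Theorem~\ref{thm:pieces} we use the unreflected curve $\{f(z)=f(w)\}$, whose
off-diagonal points are the pairs that must be separated. Pairs at small
hyperbolic distance are controlled by Lemma~\ref{lem:comparison}, and the
remaining pairs by the maximum principle. The partition is then produced by a
dyadic selection, in the spirit of Jones's decomposition of Lipschitz maps into
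bi-Lipschitz pieces \cite{JonesLipschitz}.

Throughout, $\T=\partial\D$, $m$ is normalized arclength on $\T$, $dA$ is area,
$B(z,r)$ is an open disk, and
\[
  G(z)=\log\frac1{|z|},\qquad
  \lambda(z)=\frac2{1-|z|^2},\qquad
  \rho(z,w)=\left|\frac{z-w}{1-\overline zw}\right|,\qquad
  P_z(\zeta)=\frac{1-|z|^2}{|\zeta-z|^2}.
\]
The Riesz measure of a superharmonic function $u$ is $\mu_u=-\Delta u$, so that
$\mu_G$ has mass $2\pi$. The letters $c,C$ denote positive constants, which are
absolute unless a subscript shows otherwise.

\section{The comparison estimate}

By a \emph{correspondence} we mean a Riemann surface $X$, possibly disconnected,
with maps $p,q:X\to\D$ such that $(p,q):X\to\D^2$ is proper, and each of $p,q$
is holomorphic or antiholomorphic and is nonconstant on every component.

A nonconstant meromorphic function $f$ in $\D$ gives two correspondences. The
first, $X_f$, is the normalization of the analytic curve
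$\{(z,w)\in\D^2:f(z)=f(w)\}$, with $p=z$ and $q=w$. The second, $X_f^*$, is the
normalization of $\{(z,w)\in\D^2:f(z)=\overline{f(w)}\}$, which is an analytic
curve in the coordinates $(z,\overline w)$; again $p=z$ and $q=w$. Apart from
countably many $z\in\D$, the number of preimages of $z$ under $p$ or $q$ is at
most $n_f(f(z))$ for $X_f$, and at most $n_f(\overline{f(z)})$ for $X_f^*$.

\begin{lemma}[Comparison lemma]\label{lem:comparison}
Let $(X,p,q)$ be a correspondence, and let $K\subset\D$ be a finite union of
nondegenerate continua. Assume that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item all but countably many points of $K$ have at most $n$ preimages under $p$
and at most $n$ preimages under $q$;
\item $\psi:X\to[0,1]$ is continuous and superharmonic.
\end{enumerate}
Then
\begin{equation}\label{eq:comparison}
  \int_{\{p\in K,\ q\in K\}}\min(G\circ p,\,G\circ q)\,d\mu_\psi\le4\pi n.
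\end{equation}
\end{lemma}

\begin{proof}
Put $h=\min(G\circ p,G\circ q)$, a positive superharmonic function on $X$.

\smallskip
\noindent\emph{A competitor with known mass.}
Let $\omega$ be the continuous function on $\overline\D$ that equals $1$ on $K$,
vanishes on $\T$, and is harmonic in $\D\setminus K$. It is superharmonic in
$\D$. The measure $\mu_\omega$ is carried by $K$, has no atoms, and satisfies
$\int G\,d\mu_\omega=2\pi\omega(0)\le2\pi$. The Riesz measure of
$\omega\circ p$ is the pullback of $\mu_\omega$, so (i) gives
\[
  \int_X h\,d\mu_{\omega\circ p}
  \le\int_X G\circ p\,d\mu_{\omega\circ p}
  \le n\int_K G\,d\mu_\omega\le2\pi n,
\]
and likewise for $q$. Fix $\varepsilon>0$ and set
\[
  V=(1+\varepsilon)(\omega\circ p+\omega\circ q-1)-\frac\varepsilon2.
\]
Then $V$ is continuous and superharmonic, and
\begin{equation}\label{eq:Vmass}
  \int_Xh\,d\mu_V\le(1+\varepsilon)\,4\pi n.
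\end{equation}

\smallskip
\noindent\emph{Comparison.}
We argue as in the comparison principle of pluripotential theory
\cite{BedfordTaylor}. Let $\chi=\min(\psi,V)$ and $s=V-\chi\ge0$. Where $s>0$
we have $V>0$, and so both $\omega\circ p$ and $\omega\circ q$ exceed
$\varepsilon/(2+2\varepsilon)$. By properness, $s$ has compact support. For
$M>0$ let $h_M=\min(h,M)$. The functions $V,\chi,h_M$ are continuous and
superharmonic, hence locally in $W^{1,2}$. Integration by parts gives
\[
  \int_X h_M\,d(\mu_V-\mu_\chi)
  =\int_X\nabla h_M\cdot\nabla s
  =\int_X s\,d\mu_{h_M}\ge0.
\]
Thus $\int h_M\,d\mu_\chi\le(1+\varepsilon)4\pi n$ by \eqref{eq:Vmass}. On
$\{p\in K,\ q\in K\}$ we have $V=1+\varepsilon/2>\psi$, so $\mu_\chi=\mu_\psi$
in a neighborhood of this set. Let $M\to\infty$ and $\varepsilon\to0$.
\end{proof}

\section{The case of lines and circles}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
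After a M\"obius transformation of the target, $L=\Rhat$. We shall prove
\begin{equation}\label{eq:weighted}
  \int_{f^{-1}(E)}G\lambda\,d\Haus\le\pi^2n.
\end{equation}
This suffices, because $G\ge\tanh G=(1-|z|^2)/(1+|z|^2)$, and hence
$G\lambda\ge2/(1+|z|^2)\ge1$.

\smallskip
\noindent\emph{The test function.}
On $X_f^*$ put
\[
  \psi=\int_\T\min(P_p,P_q)\,dm=1-\frac12\int_\T|P_p-P_q|\,dm.
\]
This function is continuous and takes values in $[0,1]$. It is superharmonic,
being an average of minima of harmonic functions.

Let $\Gamma$ be the set of noncritical points of $f$ in $f^{-1}(\Rhat)$. Near
$z_0\in\Gamma$, the set $\Gamma$ is an analytic arc, with unit normal $\nu$ and
Schwarz reflection $\sigma$. Near $(z_0,z_0)$, the surface $X_f^*$ is
parametrized by $z\mapsto(z,\sigma(z))$. For $\zeta\in\T$, the harmonic function
$u_\zeta(z)=P_z(\zeta)-P_{\sigma(z)}(\zeta)$ vanishes on $\Gamma$, and there
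$\partial_\nu u_\zeta=2\partial_\nu P_z(\zeta)$. Therefore
\[
  \Delta|u_\zeta|\ge4\,|\partial_\nu P_z(\zeta)|\;\Haus|_\Gamma.
\]
The integral $\int_\T|\partial_\nu P_z|\,dm$ is the supremum of
$|\partial_\nu u(z)|$ over harmonic functions $u:\D\to[-1,1]$. At $z=0$ it equals
$4/\pi$ in every direction, so by M\"obius invariance it always equals
$(2/\pi)\lambda(z)$. Averaging over $\zeta$, we find that on the diagonal copy of
$\Gamma$ in $X_f^*$,
\[
  \mu_\psi\ge\frac4\pi\,\lambda\,\Haus|_\Gamma.
\]
If $K\subset\Gamma$ is a finite union of closed arcs and $n_f\le n$ on $f(K)$,
then Lemma~\ref{lem:comparison} applies, since $\overline f=f$ on $K$. It gives
\begin{equation}\label{eq:arcs}
  \int_KG\lambda\,d\Haus\le\frac\pi4\cdot4\pi n=\pi^2n.
\end{equation}

\smallskip
\noindent\emph{Exhaustion.}
Put $f_r(z)=f(rz)$. For all but countably many $r<1$, the set
$f_r(\T)\cap\Rhat$ is finite. By the argument principle, $n_{f_r}$ is constant on
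each component of its complement in $\Rhat$. Hence, up to finitely many points,
\[
  \Gamma_r=\{z\in\D: f_r(z)\in\Rhat,\ n_{f_r}(f_r(z))\le n\}
\]
is a relatively open subset of $f_r^{-1}(\Rhat)$ without critical points. Such a
set is an increasing union of finite unions of closed arcs. Thus
\eqref{eq:arcs}, applied to $f_r$, gives
$\int_{\Gamma_r}G\lambda\,d\Haus\le\pi^2n$. Since
$f^{-1}(E)\cap r\D\subset r\Gamma_r$, Fatou's lemma yields \eqref{eq:weighted} as
$r\to1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nodal}]
Write $u=\operatorname{Im}f$ with $f$ holomorphic. The function $u|_\T$ is a
uniform limit of smooth functions that vanish only at the endpoints of the $2n$
arcs. Hence $f$ is a locally uniform limit of holomorphic functions $f_j$,
continuous in $\overline\D$, each of which is real at only $2n$ points of $\T$.
If $a\in\R\setminus f_j(\T)$, the argument of $f_j-a$ changes by at most $\pi$
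along each arc, so $n_{f_j}(a)\le n$. By Hurwitz's theorem, $n_f\le n$ on $\R$.
Now apply Theorem~\ref{thm:line}.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharpness}
By {\O}yma's examples \cite{OymaConstant}, in which $n=1$, the factor $\pi^2$ in
\eqref{eq:line} cannot be lowered. The function $z^n$, for which the preimage of
$\R$ has length $2n$, shows that the linear growth in $n$ is optimal in all three
theorems. We do not determine the exact supremum in \eqref{eq:line} for a fixed
$n\ge2$.
\end{remark}

\section{Nearby points with the same image}

For a meromorphic function $f$ in a disk, let $\delta(z)$ be the supremum of the
radii $r\ge0$ such that $B(z,r)$ lies in that disk and $f$ is injective on
$B(z,r)$. The function $\delta$ is $1$-Lipschitz and vanishes exactly at the
critical points. The aim of this section is the following estimate.

\begin{proposition}\label{prop:near}
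Let $f$ be meromorphic and $n$-valent in $\D$, with critical points $c_j$, and
let $Y=\{z\in\D:\delta(z)<(1-|z|)/80\}$. Then
\[
  \int_Y\frac{dA}{\delta}+\sum_j(1-|c_j|)\le Cn.
\]
\end{proposition}

We need one global lemma and two local ones.

\begin{lemma}\label{lem:middle}
Let $f$ be meromorphic and $n$-valent in $\D$. For $0<\varepsilon<1/2$, let
$k_\varepsilon(z)$ be the number of points $w$ with $f(w)=f(z)$ and
$\varepsilon\le\rho(z,w)\le1/2$. Then
\[
  \int_\D k_\varepsilon(z)\,\frac{dA(z)}{1-|z|}\le C_\varepsilon n.
\]
\end{lemma}

\begin{proof}
On $X_f$ put $\psi=\int_\T\sqrt{P_pP_q}\,dm$, so that $0\le\psi\le1$. Positive
harmonic functions $u,v$ satisfy
$-\Delta\sqrt{uv}=\frac14\sqrt{uv}\,|\nabla\log(u/v)|^2$. Hence $\psi$ is
superharmonic, and on a local branch $w=w(z)$ of $X_f$,
\[
  -\Delta\psi=\int_\T\sqrt{P_zP_w}\;|\Lambda_z-w'\Lambda_w|^2\,dm,
  \qquad
  \Lambda_z(\zeta)=\frac1{\zeta-z}-\frac{\overline z}{1-|z|^2}.
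\]
For $w\ne0$, the rational functions $\Lambda_0$ and $\Lambda_w$ have different
poles and are therefore linearly independent. By compactness, the integral is at
least $c_\varepsilon$ when $z=0$ and $\varepsilon\le|w|\le1/2$, whatever the
value of $w'$. The quantity $\int\sqrt{P_zP_w}\,dm$ does not change when the same
automorphism of $\D$ is applied to $z$ and $w$. It follows that
\[
  \mu_\psi\ge c_\varepsilon\,\lambda(z)^2\,dA(z)
  \qquad\text{where }\varepsilon\le\rho(z,w)\le1/2.
\]
On the same set, $\min(G(z),G(w))\ge c(1-|z|)$. Apply
Lemma~\ref{lem:comparison} with $K=r\overline\D$ and let $r\to1$.
\end{proof}

In the next two lemmas, $B_r=B(0,r)$.

\begin{lemma}\label{lem:local}
Let $f$ be meromorphic and $N$-valent in $B_{10}$. Then
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item $f$ has at most $CN$ critical points in $B_3$, and
$\int_{B_3}\delta^{-1}dA\le CN$;
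\item for $0<\eta<1/2$,
\[
  \int_{B_3}\#\{w:0<|w-z|<\eta,\ f(w)=f(z)\}\,dA(z)\le\frac{CN}{\log(1/\eta)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_0=\prod_j(z-b_j)$, where $b_j$ are the poles of $f$; there are at most $N$
of them. Since $\int_1^2\sum_j\log\bigl|r-|b_j|\bigr|\,dr\ge-CN$, there is
$r\in(1,2)$ such that $|f_0|\ge C^{-N}$ on $\partial B_r$. After an affine change
of $f$, we may assume that $f$ has a zero on $\partial B_r$ and that
$\max_{\partial B_r}|f|=1$. Put
\[
  f_1=f_0f,\qquad W=f_0f_1'-f_0'f_1=f_0^2f'.
\]
The zeros of $W$ are the critical points of $f$, and
$\max_{\partial B_r}|W|\ge C^{-N}$.

The subharmonic function $U=\log(|f_0|^2+|f_1|^2)$ is at most $CN$ on
$\partial B_r$. Its Laplacian $4|f'|^2/(1+|f|^2)^2$ has total mass at most
$4\pi N$. So the mean of $U$ over $\partial B_9$ is at most $CN$. Since
$U\ge2\log|f_0|$, the same is true of the mean of $U^+$. Hence
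$|f_0|,|f_1|\le C^N$ in $B_8$, and $|W|\le C^N$ in $B_7$.

Thus each of the functions $g=f_0$ and $g=W$ satisfies $|g|\le C^N$ in $B_7$ and
$\sup_{B_2}|g|\ge C^{-N}$. By the Poisson--Jensen formula, $g$ has at most $CN$
zeros $a_j$ in $B_5$, and
\begin{equation}\label{eq:PJ}
  \int_{B_4}\bigl|\log|g|\bigr|\,dA\le CN,
  \qquad
  \left|\frac{g'(z)}{g(z)}\right|\le CN+\sum_j\frac1{|z-a_j|}
  \quad(z\in B_4).
\end{equation}
This bounds the number of critical points. Since $f''/f'=W'/W-2f_0'/f_0$, we
also get
\[
  \left|\frac{f''(z)}{f'(z)}\right|\le\Theta(z):=CN+\sum_j\frac2{|z-a_j|}
  \qquad(z\in B_4),
\]
where $\Theta\ge1$ and $a_j$ now runs over the zeros of both functions. Let
$z\in B_3$ be different from all $a_j$. On the disk $B(z,1/(2\Theta(z)))$ we have
$\Theta\le2\Theta(z)$, and so $|\arg(f'/f'(z))|\le1$. Therefore $f$ is injective
on this disk. Hence $1/\delta\le2\Theta$ in $B_3$, which proves (a).

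For $z\in B_3$, the function
\[
  w\longmapsto\frac{f_0(z)f_1(w)-f_1(z)f_0(w)}{w-z}
\]
is holomorphic and bounded by $C^N$ in $B(z,1)$, and equals $W(z)$ at the center.
By Jensen's formula, it has at most $(CN-\log|W(z)|)/\log(1/\eta)$ zeros in
$B(z,\eta)$. Integrating and using \eqref{eq:PJ}, we obtain (b).
\end{proof}

\begin{lemma}\label{lem:valence}
Let $f$ be nonconstant and meromorphic near $\overline{B_3}$, and let $v$ be its
valence in $B_1$. Then
\[
  v-1\le C\mathcal N,\qquad\text{where}\quad
  \mathcal N=\int_{B_3}\#\{w\in B_3\setminus\{z\}:f(w)=f(z)\}\,dA(z).
\]
\end{lemma}

\begin{proof}
Fix a smooth function $0\le\theta\le1$ with compact support in $B_3$ and with
$\theta=1$ on $B_2$. Outside a finite set of points $z\in B_3$, the solutions
$w\in B_3\setminus\{z\}$ of $f(w)=f(z)$ are simple and are given locally by
holomorphic branches $w_j(z)$. There the function $M(z)=\sum_j\theta(w_j(z))$ is
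smooth, and
\[
  M+|\nabla M|\le C\sum_j\bigl(1+|w_j'|^2\bigr).
\]
By a change of variables and the symmetry in $z$ and $w$, we have
$\int_{B_3}\sum_j|w_j'|^2\,dA=\mathcal N$. Hence
$\int_{B_2}(M+|\nabla M|)\,dA\le C\mathcal N$. So there is a circle
$\partial B_r$, $1<r<2$, which avoids the finite set and on which
$M\le C\mathcal N$.

The number of solutions of $f=a$ in $\overline{B_r}$ is an upper semicontinuous
function of $a\in\Chat$, and it is locally constant off $f(\partial B_r)$. Its
maximum is therefore attained at a value $f(z)$ with $z\in\partial B_r$. For this
$z$ we have $v-1\le M(z)\le C\mathcal N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
For $a\in\D$, put $t_a=(1-|a|)/20$ and $B_r(a)=B(a,rt_a)$, and let $v_r(a)$ be
the valence of $f$ in $B_r(a)$. Note that $t_z$ is comparable to $t_a$ for
$z\in B_{11}(a)$. Let $Z=\{a:v_1(a)\ge2\}$ and
\[
  I=\int_Z\bigl(v_1(a)-1\bigr)\frac{dA(a)}{t_a},
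  \qquad
  J=\int_Zv_{10}(a)\,\frac{dA(a)}{t_a}.
\]

\smallskip
\noindent\emph{The bound $J\le Cn$.}
By Hurwitz's theorem and Fatou's lemma, it is enough to prove this for the
dilates $f(rz)$ along a sequence $r\to1$. So we may assume that $f$ is
meromorphic near $\overline\D$ and has no critical points on $\T$. Then $Z$ is
relatively compact in $\D$, and $J<\infty$.

Every $z\in B_{10}(a)$ belongs to $B_1(a')$ for all
$a'\in B(z,t_a/4)\subset B_{11}(a)$. Summing over the points $z$ of one fiber of
$f$, we get
\[
  v_{10}(a)\le\frac C{t_a^2}\int_{B_{11}(a)}v_1\,dA
  \le C+\frac C{t_a^2}\int_{B_{11}(a)}(v_1-1)\,dA.
\]
Since $1\le v_1-1$ on $Z$ and $v_1=1$ elsewhere, Fubini's theorem gives
$J\le CI$.

Next apply Lemma~\ref{lem:valence} in $B_3(a)$, and split the pairs $(z,w)$
according to whether $|z-w|\ge\eta t_a$ or not. Pairs of the first kind satisfy
$\eta/60\le\rho(z,w)\le1/2$. Pairs of the second kind are counted by
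Lemma~\ref{lem:local}(b). Thus
\[
  v_1(a)-1\le\frac C{t_a^2}\int_{B_3(a)}k_{\eta/60}\,dA
  +\frac{Cv_{10}(a)}{\log(1/\eta)}.
\]
Integrating over $Z$ and using Lemma~\ref{lem:middle}, we obtain
\[
  J\le CI\le C_\eta n+\frac{CJ}{\log(1/\eta)}.
\]
For a small absolute $\eta$, the last term is at most $J/2$. Hence $J\le Cn$.

\smallskip
\noindent\emph{Conclusion.}
If $z\in Y$, then $f$ is not injective on $B(z,t_z/4)$. For every $a$ in this
disk, $B_1(a)$ contains the whole disk, and so $a\in Z$. Also, all critical
points lie in $Y$. By Fubini's theorem and Lemma~\ref{lem:local}(a),
\[
  \int_Y\frac{dA}\delta+\sum_j(1-|c_j|)
  \le C\int_Z\left(\int_{B_1(a)}\frac{dA}\delta
      +t_a\,\#\{j:c_j\in B_1(a)\}\right)\frac{dA(a)}{t_a^2}
  \le CJ.\qedhere
\]
\end{proof}

\section{Distant points with the same image}

\begin{lemma}\label{lem:far}
Let $f$ be meromorphic and $n$-valent in $\D$, and let $\gamma>0$. There are
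nonnegative harmonic functions $u_0,u_1,\dots$ in $\D$ with
$\sum_ku_k(0)\le C_\gamma n$ such that
\[
  u_k(z)+u_k(w)\ge1
\]
whenever
\begin{equation}\label{eq:farpair}
  f(z)=f(w),\qquad 2^{-k}<|z-w|<2^{2-k},\qquad
  |z-w|>\gamma\max(1-|z|,1-|w|).
\end{equation}
\end{lemma}

\begin{proof}
If $(z,w)$ satisfies \eqref{eq:farpair} for $f$, then $(z/r,w/r)$ satisfies it
for the dilate $f(r\,\cdot)$ when $r$ is close to $1$. By Harnack's inequality,
a diagonal argument and Fatou's lemma, we may therefore assume that $f$ is
$n$-valent in a neighborhood of $\overline\D$.

Let $M>2$ be a constant depending on $\gamma$, to be fixed below. Let $E_k$ be
the compact set of all $\zeta\in\T$ such that $f(\zeta)=f(w)$ for some
$w\in\overline\D$ with
\[
  2^{-k}/M\le|\zeta-w|\le2^{-k}M.
\]
Each $\zeta$ lies in at most $C_Mn$ of the sets $E_k$. Choose relatively open
sets $O_k\supset E_k$ in $\T$ with $\sum_km(O_k)\le C_Mn+1$, and let $\omega_k$
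be the Poisson integral of the indicator function of $O_k$.

Let $(z_0,w_0)$ satisfy \eqref{eq:farpair}, and put $d=2^{-k}$. Let $b$ be a point
of the circle $|b|=1+d$ nearest to $z_0$, and set
\[
  \Phi(z,w)=\frac{d^3(z-w)}{(z-b)^2(w-b)^2}.
\]
Both $|z_0-b|$ and $|w_0-b|$ are at most $C_\gamma d$. Hence
$|\Phi(z_0,w_0)|\ge2\beta$, where $\beta\in(0,1)$ depends only on $\gamma$. For
$z,w\in\overline\D$, both $|z-b|$ and $|w-b|$ are at least $d$, and one of them
is at least $|z-w|/2$. Hence
\begin{equation}\label{eq:Phi}
  |\Phi(z,w)|\le\min\left(\frac{|z-w|}d,\frac{4d}{|z-w|}\right)\le2.
\end{equation}
Take $M=4/\beta$, and consider the subharmonic function
\[
  F=|\Phi(p,q)|-2\,\omega_k\circ p-2\,\omega_k\circ q
\]
on $X_f$. If a sequence leaves every compact subset of $X_f$, then along a
subsequence $(p,q)$ tends to a pair $(z,w)$ with $f(z)=f(w)$ and, say, $z\in\T$.
Either $|\Phi(z,w)|\le\beta$, or \eqref{eq:Phi} shows that $z\in E_k\subset O_k$,
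in which case $\omega_k\circ p\to1$. In both cases $\limsup F\le\beta$. The
surface $X_f$ has no compact components, so $F\le\beta$ by the maximum principle.
At a point above $(z_0,w_0)$ this gives
$\omega_k(z_0)+\omega_k(w_0)\ge\beta/2$. Put $u_k=2\omega_k/\beta$.
\end{proof}

\section{Completion of the proofs}

Fix a bi-Lipschitz homeomorphism of the square $[0,1]^2$ onto $\overline\D$. A
\emph{cell} $R$ is the image of a closed dyadic square, and $\ell(R)$ is the side
length of that square. Parents and children of cells are defined as for dyadic
squares. A cell is a \emph{boundary cell} if it meets $\T$, and an \emph{inner
cell} otherwise. On an inner cell $R$ we have $1-|z|\ge c\,\ell(R)$. The maximal
inner cells are called \emph{Whitney cells}. They cover $\D$, their parents are
boundary cells, and on a Whitney cell $Q$ the quantity $1-|z|$ is comparable to
$\ell(Q)$. Fix an absolute constant $\gamma\in(0,1/160]$ such that
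\begin{equation}\label{eq:gamma}
  \gamma(1-|z|)\le\diam Q
  \qquad\text{for every Whitney cell $Q$ and every }z\in Q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
The assertion about critical points is contained in
Proposition~\ref{prop:near}. To construct the partition, we select three
families of cells.

\smallskip
\noindent\emph{Poles and corners.}
Let $\Sel_0$ consist of all cells that contain a pole of $f$ or the image of a
corner of $[0,1]^2$. Clearly $\sum_{S\in\Sel_0}\ell(S)\le Cn$.

\smallskip
\noindent\emph{Nearby pairs.}
Let $\Sel_1$ consist of all inner cells $S$ containing a point $z$ with
\begin{equation}\label{eq:S1}
  \delta(z)\le\min\bigl(\diam S,\ \gamma(1-|z|)\bigr),
\end{equation}
together with their parents. Let $S,z$ be as in \eqref{eq:S1}. Since $\delta$ is
$1$-Lipschitz, the disk $B(z,c\,\ell(S))$ lies in the set $Y$ of
Proposition~\ref{prop:near}, and $\delta\le C\ell(S)$ on it. Choose one such disk
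for each $S$. The disks belonging to one generation of cells have bounded
overlap. Therefore
\[
  \sum_{S\in\Sel_1}\ell(S)
  \le C\int_Y\ \sum_{j:\ 2^{-j}\ge c\delta(z)}2^j\,dA(z)
  \le C\int_Y\frac{dA}\delta\le Cn.
\]

\smallskip
\noindent\emph{Distant pairs.}
Take the functions $u_k$ of Lemma~\ref{lem:far}, and let
\[
  T_k=\{z\in\D: u_k(z)\ge1/2,\ \gamma(1-|z|)\le2^{2-k}\}.
\]
Consider the parents of the Whitney cells that meet $T_k$, and let $\mathcal M_k$
be the family of maximal ones. Each $S\in\mathcal M_k$ is a boundary cell with
$\ell(S)\le C2^{-k}$. On $S\cap\T$, the nontangential maximal function of $u_k$,
with a suitable absolute aperture, is at least $1/2$. The weak type inequality
for positive harmonic functions \cite[Chapter~I]{Garnett} gives
\[
  \sum_{S\in\mathcal M_k}\ell(S)\le Cu_k(0).
\]
Let $\Sel_2$ consist of the cells of all the families $\mathcal M_k$ and their
descendants in the next $j_0$ generations. For a large absolute $j_0$,
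\begin{equation}\label{eq:S2}
  \text{every point of $T_k$ lies in a cell of $\Sel_2$ of diameter less than
  }2^{-k}.
\end{equation}
Moreover, $\sum_{S\in\Sel_2}\ell(S)\le C\sum_ku_k(0)\le Cn$.

\smallskip
\noindent\emph{The pieces.}
Put $\Sel=\Sel_0\cup\Sel_1\cup\Sel_2$. Then $\overline\D\in\Sel$, the parent of
every inner cell of $\Sel$ belongs to $\Sel$, and
\begin{equation}\label{eq:packing}
  \sum_{S\in\Sel}\ell(S)\le Cn.
\end{equation}
For each cell $R\notin\Sel$ whose parent belongs to $\Sel$, let
\[
  D_R=\operatorname{int}R\setminus\bigcup\{S\in\Sel:S\subset R\}.
\]
These sets are disjoint, and
\begin{equation}\label{eq:nested}
  \text{if $S\in\Sel$ meets $D_R$, then }R\subset S.
\end{equation}
If $R$ is an inner cell, then it contains no cell of $\Sel$, and
$D_R=\operatorname{int}R$. If $R$ is a boundary cell, then the maximal cells of
$\Sel$ inside $R$ are boundary cells. Since $R$ contains no corner, $D_R$ is the
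image of an open square from which nonoverlapping smaller squares, all standing
on the same side, have been removed. In both cases $D_R$ is a Jordan domain, and
\[
  \Haus(\partial D_R)\le C\ell(R)+C\sum_S\ell(S),
\]
where $S$ runs over the maximal cells of $\Sel$ inside $R$. Each $S\in\Sel$
occurs in this sum for at most one $R$. So \eqref{eq:packing} implies
\eqref{eq:perimeter}.

Suppose that $z\in\D$ is neither a pole nor a critical point. Since $\delta(z)>0$
and $|z|<1$, only finitely many cells of $\Sel$ contain $z$. Take a smallest one,
and let $R$ be a child of it that contains $z$. The maximal cells removed from
$R$ miss $z$ and accumulate only at $\T$. Hence $z\in\overline{D_R}$.

\smallskip
\noindent\emph{Univalence.}
By \eqref{eq:nested} and the definition of $\Sel_0$, no $D_R$ contains a pole.
Suppose that $z,w\in D_R$ are distinct and $f(z)=f(w)$. We may assume
$|z|\le|w|$.

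Assume first that $|z-w|\le\gamma(1-|z|)$. Since $\delta(z)\le|z-w|$, a Whitney
cell containing $z$ belongs to $\Sel_1$ by \eqref{eq:gamma}. By
\eqref{eq:nested} it contains $R$, so $R$ is an inner cell. But
$\delta(z)\le|z-w|\le\diam R$, so $R\in\Sel_1$. This is a contradiction.

In the remaining case, \eqref{eq:farpair} holds for some $k\ge0$. By
Lemma~\ref{lem:far}, one of $z,w$ lies in $T_k$. Now \eqref{eq:S2} and
\eqref{eq:nested} give $\diam R<2^{-k}<|z-w|$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
We may assume that $H=\HW(E)$ is finite. We may also assume that $\Haus(E)>0$,
since otherwise $f^{-1}(E)$ has zero length. Affine maps show that
$\Haus(E\cap B(x,r))\le Hr$ for all $x$ and $r$. The upper density theorem for
Hausdorff measure then gives $H\ge1$.

Let $D_j$ be the domains of Theorem~\ref{thm:pieces}, and let
$\varphi_j:\D\to D_j$ be conformal. Then $\phi_j=f\circ\varphi_j$ is holomorphic
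and univalent. Let $\sigma_j$ be the restriction of $\Haus$ to $\phi_j^{-1}(E)$.
For every automorphism $\tau$ of $\D$,
\[
  \int|\tau'|\,d\sigma_j
  =\Haus\bigl((\phi_j\circ\tau^{-1})^{-1}(E)\bigr)\le H.
\]
Thus $\sigma_j$ is a Carleson measure, and
$\int|g|\,d\sigma_j\le CH\|g\|_{H^1}$ for every $g$ in the Hardy space $H^1$
\cite[Chapters~II and~VI]{Garnett}. Since $\partial D_j$ is a rectifiable Jordan
curve, $\varphi_j'\in H^1$ and $2\pi\|\varphi_j'\|_{H^1}=\Haus(\partial D_j)$.
Hence
\[
  \Haus(f^{-1}(E)\cap D_j)=\int|\varphi_j'|\,d\sigma_j
  \le CH\,\Haus(\partial D_j).
\]
Apart from countably many points, the rest of $f^{-1}(E)$ lies in
$\bigcup_j\partial D_j$. Summing and using \eqref{eq:perimeter}, we obtain
\eqref{eq:transfer}. Finally, $\HW(\Gamma)<\infty$ for an Ahlfors regular curve
$\Gamma$ by \cite{BishopJones}.
\end{proof}

\begin{remark}[Boundary behavior]
By \eqref{eq:packing} and the Borel--Cantelli lemma, for almost every
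$\zeta\in\T$ and every $M$, only finitely many $S\in\Sel$ satisfy
$\dist(\zeta,S)\le M\ell(S)$. Take such a $\zeta$ that is not a vertex of a cell.
Let $R$ be the child, containing $\zeta$, of the smallest cell of $\Sel$ that
contains $\zeta$. A Stolz angle at $\zeta$ meets only finitely many of the
boundary cells removed from $R$, so its tip lies in $D_R$. Thus a function of
finite valence is univalent near the tip of every Stolz angle at almost every
point of $\T$.
\end{remark}

\end{document}
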